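\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\B}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\two}{\mathbf 2}
\newcommand{\Jc}{J_{\mathrm{can}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Test}{Test}

\title{Descent and Truth-Value Classification\\ for Quantum Event Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum event algebra, or orthomodular $\sigma$-orthoposet, can be studied through the presheaf of its Boolean frames. Zafiris and Karakostas proposed that the colimit of the presheaf $\Upsilon$ of quantum subobjects of Boolean algebras classifies subobjects, provided that a certain unit of adjunction is invertible. We show that this hypothesis fails, and we prove an unconditional classification theorem in its place: the subobjects of any quantum event algebra correspond to the natural transformations from its frames into $\Upsilon$ itself. This follows from a descent theorem that holds for arbitrary homomorphisms. We then determine all Grothendieck topologies for which quantum event algebras are sheaves. They are exactly the subcanonical ones, and we describe the covers of the finest one explicitly. Finally, we prove that it is independent of ZFC whether the projection lattice of an infinite-dimensional Hilbert space generates the resulting smallest topos, and hence determines its object of truth values. An appendix relates these results to earlier categorial work.
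\end{abstract}

\section{Introduction}

The yes-no questions that can be put to a classical system form a Boolean algebra, and a point of phase space answers all of them at once. For a quantum system these questions form the lattice $P(H)$ of projections of a Hilbert space or, more abstractly, a quantum event algebra. When $\dim H\geq 3$, no consistent simultaneous answer exists (Kochen and Specker 1967). Boolean reasoning remains valid inside each measurement context, however. It is therefore natural to describe a quantum event algebra $L$ by its \emph{Boolean frames}, the homomorphisms from Boolean $\sigma$-algebras into $L$. These form a presheaf $\R L$, and so place $L$ inside a topos.

Zafiris and Karakostas (2013), cited below as ZK, based a semantics on this description, continuing Zafiris (2004). They first represent quantum event algebras as sheaves for epimorphic families of frames. Their main result then concerns the presheaf $\Upsilon$ that assigns to a Boolean algebra its quantum subobjects. If a certain unit of adjunction is invertible, the colimit of $\Upsilon$ is a quantum event algebra that classifies subobjects, as $\{0,1\}$ does for sets. The hypothesis is not verified there. Later work established the presheaf representation for finitely additive structures (Staton and Uijlen 2018, Jen\v{c}a 2018). To our knowledge, it has settled neither the existence of a classifier nor the question of which topologies make quantum event algebras sheaves.

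We answer both questions. The colimit of $\Upsilon$ turns out to have one element, and no quantum event algebra can replace it, even if characteristic arrows need not be unique. Classification nevertheless holds without any hypothesis if the colimit is not taken:
\[
\Sub(L)\;\cong\;\Nat(\R L,\Upsilon)\qquad\text{for every quantum event algebra }L .
\]
This is not a formal consequence of the presheaf representation, which classifies all subpresheaves of $\R L$ without saying which of them are quantum event algebras. The additional ingredient is a descent theorem: a presheaf over $\R L$ is a quantum event algebra as soon as it is one over each Boolean frame.

Epimorphic families likewise fail to give a sheaf representation. We show that a topology gives one exactly when it is subcanonical, and we find a combinatorial description of the canonical covers. Thus there is a smallest topos of sheaves on Boolean $\sigma$-algebras containing all quantum event algebras, and it is already generated by the classical ones. A single algebra $L$ generates a subtopos of it, with its own object of truth values. Under near coherence of filters all nontrivial $L$ generate the same topos. Under the continuum hypothesis, a finite-dimensional Hilbert space, an infinite-dimensional one, and the class of all quantum event algebras generate three different topoi.

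\section{Sheaf-Theoretic Scheme of Truth-Value Classification}

We use standard facts about presheaves and Grothendieck topologies, for which see Mac Lane and Moerdijk (1992) and Johnstone (2002). We work in ZFC and state any further hypothesis where it is used.

\subsection{Conceptual Framework}

The argument is organized around \emph{tests}, that is, measurements with countably many outcomes. Firstly, we characterize the presheaves $\R L$ by four conditions. Each instance of a condition can be checked over a single frame, and this gives descent (Proposition 3). Secondly, we apply descent to monomorphisms and obtain the truth-values object (Proposition 5). Thirdly, we divide the gluing of frames into two parts. Finite additivity is controlled by frames with three outcomes. A failure of countable additivity is recorded by an ideal of sets of outcomes. This division determines the canonical topology (Proposition 7) and turns the comparison of different systems into a problem about ultrafilters (Proposition 8).

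\subsection{Basic Structures and Descent Along Boolean Frames}

A \emph{quantum event algebra} is a bounded poset $L$ with an order-reversing involution $a\mapsto a^*$ satisfying three conditions: $a\vee a^*=1$; every countable pairwise orthogonal family has a join; and $a\leq b$ implies $b=a\vee(a\vee b^*)^*$. Here $a\perp b$ means $a\leq b^*$. In particular,
\begin{equation}\label{eq:om}
a\perp b\ \text{ and }\ a\vee b=1\quad\Longrightarrow\quad a=b^* .
\end{equation}
The one-element algebra is allowed and is called \emph{trivial}. A map is \emph{additive} if it preserves $1$, the involution, the order and finite orthogonal joins. It is a \emph{homomorphism} if it also preserves countable orthogonal joins. Homomorphisms define the category $\Lc$, whose pullbacks are computed as in sets, with the componentwise order.

Boolean $\sigma$-algebras form a full subcategory of $\Lc$. We fix a small full subcategory $\B$ of them that contains a copy of each one of cardinality at most $\mathfrak c=2^{\aleph_0}$. The modeling functor $\mathbf M:\B\to\Lc$ is the inclusion and is usually omitted. A \emph{frame} of $L$ is a homomorphism $B\to L$ with $B\in\B$, and
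\[
\R L=\Hom_{\Lc}(-,L):\B^{op}\to\mathbf{Sets}.
\]
We call a presheaf \emph{quantum} if it is isomorphic to some $\R L$. Restriction or pullback along $u$ is written $x\cdot u$.

Let $\two=\{0,1\}$, and fix an atom $\varepsilon$ of $\two^2$. For every $a\in L$ there is a unique homomorphism $\hat a:\two^2\to L$ with $\hat a(\varepsilon)=a$. Hence the monomorphisms of $\Lc$ are the injective homomorphisms. They need not reflect the order.

Let $\T$ be the power set of $\N=\{0,1,\dots\}$. A \emph{test} of $L$ is a frame $t:\T\to L$. By (\ref{eq:om}), tests correspond to pairwise orthogonal sequences $(a_n)$ with join $1$, through $t(Y)=\bigvee_{n\in Y}a_n$. Every orthogonal sequence lies in the image of a test. So a map $h:K\to L$ is a homomorphism if and only if $ht$ is one for every test $t$ of $K$. The endomorphisms of $\T$ are the maps $f^{-1}$ with $f:\N\to\N$. They act on the set $\Test(L)$ of tests, and on $X(\T)$ for any presheaf $X$. A map commuting with these actions is \emph{equivariant}.

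Our first proposition is the countably additive form of the density theorem of Staton and Uijlen (2018), and the argument is essentially theirs.

\paragraph{Proposition 1 :} Every equivariant map $\varphi:\Test(K)\to\Test(L)$ is composition with a unique homomorphism $K\to L$. Consequently $\R$ is full and faithful.

\paragraph{Proof :} Let $t_a$ be the test $(a^*,a,0,0,\dots)$. The only candidate is $h(a)=\varphi(t_a)(\{1\})$. For a test $t$ and $Y\in\T$ we have $t\,t_Y=t_{t(Y)}$, so
\[
h(t(Y))=\varphi(t\,t_Y)(\{1\})=\varphi(t)(Y).
\]
Thus $ht=\varphi(t)$ for all $t$, and $h$ is a homomorphism. Given a natural transformation $\alpha:\R K\to\R L$, apply this to $\alpha_\T$. For a frame $e:B\to K$ we get $\alpha(e)t=\alpha(et)=het$ for all tests $t$ of $B$. Hence $\alpha(e)=he$. \hfill$\square$

\paragraph{Definition :} The \emph{events} of a presheaf $X$ on $\B$ are the elements of $E=X(\two^2)$. For $x\in X(B)$ and $b\in B$ put $x[b]=x\cdot\hat b\in E$, and for $a\in E$ put $a^*=a[\varepsilon^*]$. Write $a\perp a'$ if $a=x[b]$ and $a'=x[b']$ for some $B$, some $x\in X(B)$ and some disjoint $b,b'\in B$.

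\medskip
Functoriality gives $(x\cdot u)[c]=x[u(c)]$, $a[\varepsilon]=a$ and $x[b]^*=x[b^*]$. Morphisms of presheaves preserve $*$ and $\perp$.

\paragraph{Proposition 2 :} A presheaf $X$ is quantum if and only if it satisfies the following conditions.
\begin{itemize}
\item[{[F1]}] $X(\two)$ has exactly one element.
\item[{[F2]}] For every pairwise orthogonal sequence $(a_n)_{n\geq1}$ of events there is exactly one $x\in X(\T)$ with $x[\{n\}]=a_n$ for all $n\geq1$.
\item[{[F3]}] If $a\perp b^*$ and $b\perp c$, then $a\perp c$.
\item[{[F4]}] For each $B\in\B$, every equivariant map $\Test(B)\to X(\T)$ has the form $t\mapsto x\cdot t$ for exactly one $x\in X(B)$.
\end{itemize}

\paragraph{Proof :} The events of $\R L$ are the elements of $L$ with their usual orthogonality. So $\R L$ satisfies [F1]--[F3], and it satisfies [F4] by Proposition 1.

Conversely, assume the four conditions. The frames $\hat0$ and $\hat1$ factor through $\two$. By [F1], the events $0=x[0]$ and $1=x[1]$ therefore do not depend on $x$. Every event is orthogonal to $0$. For $(a_n)$ and $x$ as in [F2], define $\sum a_n=x[\N\setminus\{0\}]$. Finite sums are defined by padding with zeros. If $z\in X(B)$ and $(b_n)_{n\geq1}$ is a disjoint sequence in $B$, then
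\begin{equation}\label{eq:sum}
z\Big[\bigvee b_n\Big]=\sum z[b_n].
\end{equation}
Indeed, if $t$ is the test with $t(\{n\})=b_n$ for $n\geq1$, then $z\cdot t$ is the element that [F2] assigns to $(z[b_n])$. In particular $a+0=a$ and $a^*+a=1$.

Define $a\leq b$ by $a\perp b^*$. This relation is reflexive, and it is transitive by [F3]. It has bounds $0$ and $1$ and is reversed by the involution $*$. The sum $\sum a_n$ is an upper bound of the $a_n$, since its complement is $x[\{0\}]$. If $c$ is any upper bound, apply [F2] to $(c^*,a_1,a_2,\dots)$ to obtain $y$. By (\ref{eq:sum}), $\sum a_n=y[\{2,3,\dots\}]$, which is orthogonal to $c^*$. So sums are least upper bounds for this preorder.

Next, $d\perp d$ implies $d=0$. To see this, let $x$ correspond to the constant sequence $(d,d,\dots)$, with sum $s$. By (\ref{eq:sum}) we also have $s=x[\{2,3,\dots\}]$. Hence
\[
d^*=x[\{0\}\cup\{2,3,\dots\}]=s^*+s=1 .
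\]

Now let $a\leq b$, say $a=z[p]$ and $b^*=z[q]$ with $p,q$ disjoint. Put $d=z[(p\vee q)^*]$. Then $d\perp a$ and $d\leq b$, and (\ref{eq:sum}) gives
\[
d=(a+b^*)^*,\qquad b=a+d .
\]
If also $b\leq a$, then $d\leq a\leq d^*$, so $d=0$ and $b=a$. Thus $\leq$ is a partial order, and the last display is the orthomodular law. We have shown that $E$ is a quantum event algebra.

By (\ref{eq:sum}), the assignment $x\mapsto x[-]$ is a natural transformation $X\to\R E$. It is bijective at $\T$ by [F2]. Both presheaves satisfy [F4], so it is bijective at every $B$. \hfill$\square$

\medskip
Condition [F4] says that $X$ is the right Kan extension of its restriction to the full subcategory on $\T$. The presheaves satisfying it therefore form a subtopos $\mathcal T$, equivalent to the topos of actions of the monoid $\N^\N$.

For a morphism of presheaves $p:X\to\R L$ and a frame $e:B\to L$, let $X_e=X\times_{\R L}\R B$. Explicitly,
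\[
X_e(C)=\{(x,u): x\in X(C),\ u:C\to B,\ p(x)=eu\}.
\]

\paragraph{Proposition 3 - Descent :} For any $p:X\to\R L$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is quantum.
\item[(ii)] $X_e$ is quantum for every frame $e$ of $L$.
\item[(iii)] $X$ satisfies [F4], and $X_e$ is quantum for every test $e$ of $L$.
\end{itemize}

\paragraph{Proof :} (i)$\Rightarrow$(ii). If $X=\R K$, then $p$ comes from a homomorphism $K\to L$, and $X_e\cong\R(K\times_LB)$.

(ii)$\Rightarrow$(iii). Let $t\mapsto x_t$ be an equivariant map $\Test(B)\to X(\T)$. By Proposition 1 there is a unique frame $e:B\to L$ with $p(x_t)=et$ for all $t$. The map $t\mapsto(x_t,t)\in X_e(\T)$ is equivariant, so it comes from a unique element of $X_e(B)$. The first component $x$ of this element satisfies $x\cdot t=x_t$. Any solution $x'$ has $p(x')=e$, so that $(x',\mathrm{id})$ is a solution in $X_e$. Hence $x'=x$.

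(iii)$\Rightarrow$(i). For a test $e$, the events of $X_e$ are the pairs $(a,Y)$ with $p(a)=e(Y)$. We first show that
\begin{equation}\label{eq:lift}
a\perp a'\ \text{ and }\ Y\cap Y'=\emptyset\quad\Longrightarrow\quad(a,Y)\perp(a',Y')
\end{equation}
for any two such pairs. Let $q_1,q_2$ be two atoms of $\two^3$. Restricting a witness of $a\perp a'$, we find $w\in X(\two^3)$ with $w[q_1]=a$ and $w[q_2]=a'$. Let $u:\two^3\to\T$ send $q_1,q_2$ to $Y,Y'$. The frames $p(w)$ and $eu$ agree on $q_1$ and $q_2$, so they are equal. Then $(w,u)\in X_e(\two^3)$ witnesses (\ref{eq:lift}).

We now check the conditions of Proposition 2. For any test $e$ we have $X_e(\two)\cong X(\two)$, because $\two$ is initial. This gives [F1].

For [F2], let $(a_n)_{n\geq1}$ be pairwise orthogonal, and let $e$ be the test with $e(\{n\})=p(a_n)$ for $n\geq1$. By (\ref{eq:lift}), the events $(a_n,\{n\})$ of $X_e$ are pairwise orthogonal. They determine a unique element of $X_e(\T)$, whose first component is a solution in $X$. Any solution $x'$ in $X$ has $p(x')=e$ and so gives the solution $(x',\mathrm{id})$ in $X_e$. This proves uniqueness.

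For [F3], let $a\perp b^*$ and $b\perp c$. Then $p(a)\leq p(b)\leq p(c)^*$. By orthomodularity there is a test $e$ with
\[
e(\{1\})=p(a),\qquad e(\{1,2\})=p(b),\qquad e(\{3\})=p(c).
\]
By (\ref{eq:lift}), $(a,\{1\})\perp(b,\{1,2\})^*$ and $(b,\{1,2\})\perp(c,\{3\})$. Condition [F3] for $X_e$ gives $(a,\{1\})\perp(c,\{3\})$, and projection to $X$ gives $a\perp c$. \hfill$\square$

\medskip
A presheaf over $\R L$ amounts to a family of presheaves over the representables $\R B$, indexed by the frames of $L$ and compatible with pullback. Propositions 1 and 3 therefore give an equivalence
\[
\Lc/L\;\simeq\;\varprojlim_{B\to L}\ \Lc/B ,
\]
where the right side is the pseudolimit along pullback functors. In the terminology of Soboci\'nski and Heindel (2011), every quantum event algebra is a \emph{van Kampen colimit} of its Boolean frames.

\subsection{The Quantum Truth-Object}

\paragraph{Definition :} Following ZK, let $\Upsilon(B)=\Sub(B)$ be the set of subobjects of $B$ in $\Lc$, with restriction by pullback. The largest subobjects define a global element $\top:1\to\Upsilon$. The colimit in $\Lc$ of the Boolean algebras indexed by the elements of $\Upsilon$ is denoted by $\mathbf L\Upsilon$. It is characterized by $\Hom(\mathbf L\Upsilon,\Omega)\cong\Nat(\Upsilon,\R\Omega)$.

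\medskip
The truth-values object proposed by ZK is $\mathbf L\Upsilon$. We first show that a classifier cannot lie in $\Lc$.

\paragraph{Proposition 4 :}
\begin{itemize}
\item[(i)] No $\Omega\in\Lc$ admits bijections $\Sub(B)\cong\Hom(B,\Omega)$, natural or not, for both $B=\two^2$ and $B=\two^3$.
\item[(ii)] The algebra $\mathbf L\Upsilon$ is trivial.
\item[(iii)] For every nontrivial $\Omega\in\Lc$ there is a Hilbert space $H$ with no homomorphism $P(H)\to\Omega$. Hence no monomorphism of $\Lc$ has all monomorphisms among its pullbacks.
\end{itemize}

\paragraph{Proof :} (i) The algebra $\two^2$ has two subobjects, and $\Hom(\two^2,\Omega)$ is the underlying set of $\Omega$. So $\Omega=\two$. There are three homomorphisms $\two^3\to\two$, whereas $\two^3$ already has five Boolean subalgebras.

(ii) A natural transformation $\Upsilon\to\R\Omega$ sends $\top\in\Upsilon(\two^2)$ to a frame $x$ with $xu=x$ for every endomorphism $u$ of $\two^2$. Taking $u=\hat0$ and $u=\hat1$ gives $0=x(\varepsilon)=1$. Thus $\Nat(\Upsilon,\R\Omega)$ is empty for nontrivial $\Omega$, and it is a singleton for trivial $\Omega$. This functor is represented by the trivial algebra.

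(iii) Choose a cardinal $\kappa>|\Omega|^{\aleph_0}$. Let $C$ be the measure algebra of the fair product measure on $\{0,1\}^{\kappa\times\N}$, with coordinate events $c_{\alpha n}$. Let $H$ be the corresponding $L^2$-space. Multiplication operators give a homomorphism $C\to P(H)$, so it suffices to exclude a homomorphism $h:C\to\Omega$.

By the choice of $\kappa$, there would be $\alpha\neq\beta$ with $h(c_{\alpha n})=h(c_{\beta n})$ for all $n$. Then $h(c_{\alpha n}\wedge c_{\beta n}^*)$ lies below an element and its complement, so it is $0$. The same holds for $h(c_{\alpha n}^*\wedge c_{\beta n})$. These countably many events have join $1$ in $C$, since two independent random sequences differ almost surely. Making them disjoint and applying $h$ gives $1=0$ in $\Omega$, a contradiction.

Finally, the codomain of a monomorphism as in the last assertion would receive a homomorphism from every algebra, so it would be trivial. The monomorphism and all its pullbacks would then be invertible, but $\two\to\two^2$ is not. \hfill$\square$

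\medskip
The following unconditional statement replaces the conditional classification of ZK.

\paragraph{Proposition 5 - Classification :} For every $L\in\Lc$ there are bijections, natural in $L$,
\[
\Sub(L)\;\cong\;\Nat(\R L,\Upsilon)\;\cong\;\{\text{equivariant maps }\Test(L)\to\Sub(\T)\}.
\]
A monomorphism $m:K\to L$ corresponds to $\chi_m(e)=m\cdot e$, and $\R K$ is the pullback of $\top$ along $\chi_m$. The presheaf $\Upsilon$ belongs to the topos $\mathcal T$. Up to isomorphism, it is the only presheaf for which the first natural bijection exists.

\paragraph{Proof :} We use the following observation.
\begin{quote}
$(\dagger)$ A homomorphism $u:K'\to L$ factors through a monomorphism $m:K\to L$ as soon as $ut$ does so for every test $t$ of $K'$.
\end{quote}
Indeed, the factorizations are unique, so they define an equivariant map $\Test(K')\to\Test(K)$, and Proposition 1 applies. In particular, a subobject $m$ is determined by the tests $t$ that factor through it, that is, by those with $m\cdot t=\top$.

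Consider the maps $m\mapsto\chi_m$ and $\chi\mapsto\chi_\T$. Their composite is injective by $(\dagger)$. The second map is also injective, because $\chi(e)$ is determined by the tests $t$ with $\chi_\T(et)=\top$. It remains to show that the composite is surjective.

Let $\varphi:\Test(L)\to\Sub(\T)$ be equivariant. Define a subpresheaf $X\subseteq\R L$ by
\[
X(B)=\{e:B\to L\ :\ \varphi(et)=\top\text{ for every test }t\text{ of }B\}.
\]
By equivariance, $X(\T)=\{e:\varphi(e)=\top\}$. An equivariant map $\Test(B)\to X(\T)$ comes from a unique frame $B\to L$, and this frame lies in $X(B)$ by definition. So $X$ satisfies [F4].

Let $e$ be a test of $L$. The presheaf $X_e\subseteq\R\T$ consists of the frames $u$ with $\varphi(e)\cdot(ut)=\top$ for all tests $t$. By $(\dagger)$, these are the frames that factor through $\varphi(e)$. So $X_e$ is quantum. By Proposition 3, $X\cong\R K$ for some $K$. Since $\R$ is full and faithful, the inclusion of $X$ comes from a monomorphism $m:K\to L$. The frames factoring through $m\cdot e$ are again those in $X_e$, whence $m\cdot e=\varphi(e)$. This proves surjectivity.

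Naturality holds because pullbacks compose. The pullback assertion says that $e$ factors through $m$ exactly when $m\cdot e=\top$. Taking $L=B\in\B$ in the composite bijection gives [F4] for $\Upsilon$. Uniqueness follows from the Yoneda lemma. \hfill$\square$

\subsection{Tensor Products and the Criterion of Truth}

ZK also describe truth values as elements $\lambda\otimes b$ of the set $\Upsilon\otimes_\B\mathbf M$. Here $\lambda\in\Upsilon(B)$ and $b\in B$, subject to $(\lambda\cdot u)\otimes c=\lambda\otimes u(c)$. This set can be computed. The map $\lambda\otimes b\mapsto\lambda\cdot\hat b$ is well defined. It has the inverse $\mu\mapsto\mu\otimes\varepsilon$, because $\lambda\otimes b=(\lambda\cdot\hat b)\otimes\varepsilon$. Thus
\[
\Upsilon\otimes_\B\mathbf M\;\cong\;\Upsilon(\two^2)=\{\mathit{true},\mathit{false}\},\qquad\mathit{true}=\top .
\]
The frame $\hat a$ factors through a monomorphism exactly when $a$ lies in its image. We obtain the following.

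\paragraph{Corollary - Criterion of Truth :} Let $m:K\to L$ be a monomorphism, $e:B\to L$ a frame and $b\in B$. Then
\[
\chi_m(e)=\top\iff e\text{ factors through }m,\qquad
\chi_m(e)\otimes b=\mathit{true}\iff e(b)\in\mathrm{Image}(m).
\]

The second equivalence is the criterion of ZK, which is therefore correct in the set-theoretic tensor product. It implies $\lambda\otimes b=\lambda\otimes b^*$, so the operation they define on this set is not an orthocomplementation. This explains the collapse in Proposition 4(ii).

Two truth values are also too few for classification. The horizontal sum of the three four-element subalgebras of $\two^3$ maps bijectively onto $\two^3$, yet it is a proper subobject. The full presheaf $\Upsilon$ detects the difference.

\subsection{Boolean Localization and the Canonical Topos}

A \emph{sieve} on $K\in\Lc$ is a subpresheaf $S\subseteq\R K$. Its pullback along $u:K'\to K$ is $S\cdot u=\{e:ue\in S\}$.

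\paragraph{Definition :} The sieve $S$ \emph{presents $K$ for $L$} if restriction $\Hom(K,L)\to\Nat(S,\R L)$ is bijective. It is an \emph{$L$-cover} if $S\cdot e$ presents $B$ for $L$ whenever $e:B\to K$ is a frame.

\medskip
To present $K$ for every $L$ is to exhibit $K$ as the colimit of the frames in $S$. For $K\in\B$, presenting $K$ for $L$ is the sheaf axiom for $\R L$. The $L$-covers of the objects of $\B$ form the finest Grothendieck topology $J_L$ for which $\R L$ is a sheaf (Artin et al.\ 1972, Expos\'e II, \S2). The \emph{canonical topology} is $\Jc=\bigcap_{C\in\B}J_C$. A topology is \emph{subcanonical} if it is contained in $\Jc$.

A \emph{partition} will mean a sequence $(Z_n)$ of disjoint, possibly empty, sets covering $\N$. It is the same thing as a test $z$ of $\T$. For a test $t$ of $K$, let $S_t$ be the set of partitions $z$ with $tz\in S$. An additive map $k:\T\to L$ is \emph{normalized on} $z=(Z_n)$ if $\bigvee_nk(Z_n)=1$.

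This holds if and only if $kz$ is a homomorphism. Indeed, if $k$ is normalized on $z$, the test $(k(Z_n))$ lies pointwise below $kz$. Both maps preserve complements, so they coincide. The converse is immediate.

\paragraph{Proposition 6 :} Let $L$ be nontrivial. A sieve $S$ on $K$ is an $L$-cover if and only if it satisfies the following two conditions.
\begin{itemize}
\item[{[A]}] Every frame $\two^3\to K$ belongs to $S$.
\item[{[B$_L$]}] For each test $t$ of $K$, every additive map $\T\to L$ that is normalized on all members of $S_t$ is a homomorphism.
\end{itemize}
In that case $S\cdot u$ presents $K'$ for $L$, for every homomorphism $u:K'\to K$.

\paragraph{Proof :} Assume [A] and [B$_L$]. Both conditions pass to $S\cdot u$, so it suffices to show that $S$ presents $K$ for $L$. Let $\alpha:S\to\R L$ be natural. Each $\hat a$ factors through $\two^3$ and hence lies in $S$. The only candidate for an extension is $h(a)=\alpha(\hat a)(\varepsilon)$. For $s\in S$, naturality gives
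\[
\alpha(s)(c)=\alpha(s\hat c)(\varepsilon)=h(s(c)).
\]
Thus $hs$ is a homomorphism for each $s\in S$. By [A], $h$ is additive. For a test $t$ of $K$, the additive map $ht$ is normalized on every member of $S_t$, so it is a homomorphism. Hence $h$ is a homomorphism.

Conversely, let $S$ be an $L$-cover, and suppose that a frame $e:\two^3\to K$ is not in $S$. A surjective frame of $\two^3$ has a section, obtained by lifting the atoms to a partition of unity. So no member of $S\cdot e$ is surjective. Each has image $\{0,1\}$ or $\{0,q,q^*,1\}$ for an atom $q$. Let $Q$ be the set of atoms occurring in these images.

If $|Q|\leq1$, two atoms outside $Q$ define distinct homomorphisms $\two^3\to\two\subseteq L$ that agree on all the images. This contradicts uniqueness of extensions. If $|Q|\geq2$, let $\pi(b)\in\two\subseteq L$ be the parity of the number of atoms below $b$. The map $\pi$ is a homomorphism on each image, so $s\mapsto\pi s$ is a natural transformation $S\cdot e\to\R L$. An extension would send two orthogonal atoms to $1$, which is impossible. This proves [A].

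For [B$_L$], let $k$ be additive and normalized on all members of $S_t$. If $s\in S\cdot t$, then $sz\in S_t$ for every test $z$ of the domain of $s$. So every $ksz$ is a homomorphism, and hence so is $ks$. The natural transformation $s\mapsto ks$ extends to a homomorphism $k':\T\to L$. Since $S\cdot t$ contains every $\hat Y$, we have $k'=k$. \hfill$\square$

\medskip
The three four-element subalgebras of $\two^3$ are jointly surjective, and so form an epimorphic family. The parity argument shows that no nontrivial $\R L$ satisfies the sheaf axiom for the sieve they generate. Epimorphic families therefore do not give a sheaf representation. The next result identifies the families that do.

\paragraph{Proposition 7 - Localization :} For a sieve $S$ on a quantum event algebra $K$, the following are equivalent.
\begin{itemize}
\item[(i)] For every homomorphism $u:K'\to K$, the algebra $K'$ is the colimit in $\Lc$ of the frames in $S\cdot u$.
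\item[(ii)] For every frame $e$ of $K$, the sieve $S\cdot e$ is a cover for $\Jc$.
\item[(iii)] $S$ satisfies [A] and the following condition.
\begin{itemize}
\item[{[C]}] For every test $t$ of $K$ and every proper ideal $I\subset\T$ containing the finite sets, there are a set $A\notin I$ and a partition $(Z_n)\in S_t$ with $A\cap Z_n\in I$ for all $n$.
\end{itemize}
\end{itemize}

\paragraph{Proof :} Condition (ii) says that $S$ is a $C$-cover for every $C\in\B$, so it follows from (i).

(ii)$\Rightarrow$(iii). Proposition 6 with $L=\two$ gives [A]. Suppose that [C] fails for $t$ and $I$. Let $C$ be the $\sigma$-subalgebra generated by $\T/I$ in its Boolean completion. It is nontrivial and has cardinality at most $\mathfrak c^{\aleph_0}=\mathfrak c$, so we may assume $C\in\B$. The quotient map $k:\T\to C$ is additive and vanishes on singletons, so it is not a homomorphism.

Let $(Z_n)\in S_t$. If $\bigvee k(Z_n)\neq1$, the density of $\T/I$ in its completion gives $A\notin I$ with $k(A)\wedge k(Z_n)=0$ for all $n$. This contradicts the failure of [C]. So $k$ is normalized on all members of $S_t$, contrary to [B$_C$].

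(iii)$\Rightarrow$(i). For trivial $L$ there is nothing to check. By Proposition 6 it suffices to prove [B$_L$] for nontrivial $L$. Let $k:\T\to L$ be additive and normalized on all members of $S_t$. Put
\[
k_0(Y)=\bigvee_{n\in Y}k(\{n\})\leq k(Y),\qquad I=\{Y:k_0(Y)=k(Y)\}.
\]
By (\ref{eq:om}), $Y\in I$ if and only if $k_0(Y)\vee k(Y^*)=1$. The family $I$ contains the finite sets and is closed under finite disjoint unions. If $W\subseteq Y\in I$, then
\[
k_0(W)\vee k(W^*)\ \geq\ k_0(W)\vee k_0(Y\setminus W)\vee k(Y^*)=1,
\]
so $W\in I$. Thus $I$ is an ideal.

Suppose that it is proper, and take $A$ and $(Z_n)$ from [C]. For each $n$,
\[
k(Z_n)=k_0(A\cap Z_n)\vee k(Z_n\setminus A)\ \leq\ k_0(A)\vee k(A^*).
\]
The elements $k(Z_n)$ have join $1$, so $A\in I$, a contradiction. Hence $\N\in I$. This says that $k$ is normalized on the partition into singletons, so $k$ is a homomorphism. \hfill$\square$

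\paragraph{Corollary - The Smallest Topos :} All quantum event algebras are sheaves for a Grothendieck topology on $\B$ if and only if that topology is subcanonical. Hence $\mathcal Q=\mathrm{Sh}(\B,\Jc)$ is the smallest subtopos of $\mathbf{Sets}^{\B^{op}}$ containing them. The presheaf $\Upsilon$ embeds in the subobject classifier $\Omega_{\mathcal Q}$. A subsheaf of $\R L$ is quantum if and only if its characteristic map takes values in $\Upsilon$.

\paragraph{Proof :} Proposition 7 gives $\Jc\subseteq J_L$ for every $L$. Conversely, the representable presheaves are quantum. This proves the first two assertions. The set $\Omega_{\mathcal Q}(B)$ consists of the subsheaves of $\R B$, and $\R$ embeds $\Sub(B)$ in it, compatibly with pullback. The characteristic map of $X\subseteq\R L$ is $e\mapsto X_e$. The last assertion is therefore Proposition 3. \hfill$\square$

\paragraph{Example :} Let $K=\T$, or let $K=P(H)$ with $H$ infinite-dimensional. Call an event \emph{large} if it is an infinite set, or a projection of infinite rank, respectively. Let $S$ be generated by the frames $\two^3\to K$ and by the tests all of whose outcomes are large. We check [C].

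Given $t$ and $I$, put $N_0=\{n:t(\{n\})\neq0\}$. If $N_0$ is finite, take $A=\N$ and the partition consisting of $N_0$ and singletons. Otherwise split $\N$ into two sets $A,A'$, each meeting $N_0$ infinitely. One of them, say $A$, is not in $I$. Choose a partition each of whose blocks contains exactly one point of $A$ and infinitely many points of $A'\cap N_0$. It belongs to $S_t$, as required.

By contrast, the sieve generated by the frames with finite domain violates [C]. To see this, take a test with no zero outcome and the ideal of finite sets.

The cover $S$ of $\T$ also shows that $\Upsilon$, which lies in $\mathcal T$, does not lie in $\mathcal Q$. Let $F\subset\T$ consist of the finite and cofinite sets. For $s\in S$ the set $s^{-1}(F)$ is a $\sigma$-subalgebra, as one checks on the two kinds of generators. These subalgebras form a matching family in $\Upsilon$. An amalgamation would have image $F$, and by [A] the singletons would be pairwise orthogonal in its domain. Its image would then contain the set of even numbers, which is not in $F$.

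\subsection{Dependence of the Truth Values on the System}

The smallest subtopos containing a single $\R L$ is $\mathrm{Sh}(\B,J_L)$. Its object of truth values $\Omega_L$ consists of the $J_L$-closed sieves. A topology is determined by its closed sieves, so $\Omega_L=\Omega_{\mathcal Q}$ exactly when $J_L=\Jc$.

We recall two set-theoretic hypotheses. \emph{Near coherence of filters} (NCF) states that any two free ultrafilters on $\N$ have a common image under a finite-to-one map. It is consistent relative to ZFC (Blass and Shelah 1989). It implies that every free ultrafilter has a finite-to-one image that is a P-point (Blass 1986). Here a free ultrafilter $U$ is a \emph{P-point} if, for every partition with no block in $U$, some member of $U$ meets each block in a finite set.

The hypothesis $\mathfrak r=\mathfrak c$ states that any family of fewer than $\mathfrak c$ infinite subsets of $\N$ is split by a single set $Y$. This means that both $Y$ and $Y^*$ meet each member infinitely. It follows from the continuum hypothesis, and from Martin's axiom (Blass 2010).

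\paragraph{Proposition 8 - Independence :}
\begin{itemize}
\item[(i)] For every nontrivial $L$ we have $\Jc\subseteq J_L\subseteq J_\two$. If $0<\dim H<\infty$, then $J_{P(H)}=J_\two$.
\item[(ii)] Under NCF, $J_L=\Jc$ for every nontrivial $L$.
\item[(iii)] Under $\mathfrak r=\mathfrak c$, every infinite-dimensional $H$ satisfies $\Jc\subsetneq J_{P(H)}\subsetneq J_\two$.
\end{itemize}
Hence, if ZFC is consistent, it decides neither $\Omega_{P(\ell^2)}=\Omega_{\mathcal Q}$ nor $\Omega_{P(\ell^2)}=\Omega_\two$.

\paragraph{Proof :} Additive maps $\T\to\two$ are ultrafilters, and the homomorphisms are the principal ones. So [B$_\two$] says that, for every test $t$ and every free ultrafilter $U$, some member of $S_t$ has no block in $U$.

(i) The first inclusion follows from Proposition 7. The second holds because [B$_L$] implies [B$_\two$], by composition with $\two\subseteq L$.

Let $H$ be finite-dimensional, and let $k:\T\to P(H)$ be additive but not a homomorphism. The image of $k$ is a finite Boolean algebra of commuting projections. It has an atom $p$ orthogonal to all $k(\{n\})$. Then $U=\{Y:p\leq k(Y)\}$ is a free ultrafilter. If $(Z_n)$ has no block in $U$, every $k(Z_n)$ is orthogonal to $p$, so $k$ is not normalized on $(Z_n)$. Thus [B$_\two$] implies [B$_{P(H)}$].

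(ii) It suffices to derive [C] from [B$_\two$]. Given $t$ and $I$, choose an ultrafilter $V$ disjoint from $I$. It is free. Choose a finite-to-one $f$ such that $U=\{Y:f^{-1}Y\in V\}$ is a P-point. Apply [B$_\two$] to the test $t\circ f^{-1}$. This gives a partition $(Z_n)$ with no block in $U$ and with $(f^{-1}Z_n)\in S_t$.

Choose $W\in U$ meeting each $Z_n$ in a finite set, and put $A=f^{-1}W$. Then $A\in V$, so $A\notin I$. Every $A\cap f^{-1}Z_n$ is finite and hence lies in $I$.

(iii) Let $C$ be either the measure algebra or the regular open algebra of the Cantor space $\{0,1\}^\N$. In Appendix A.2 we construct an additive map $h:\T\to C$ that vanishes on finite sets and has the following property.
\begin{quote}
[D] For every $f:\N\to\N$ and every free ultrafilter $U$, the map $h\circ f^{-1}$ is normalized on some partition with no block in $U$.
\end{quote}
Let $S$ be the sieve of frames $s$ of $\T$ for which $hs$ is a homomorphism. It satisfies [A], since additive maps on finite algebras are homomorphisms. For $t=f^{-1}$, the set $S_t$ consists of the partitions on which $ht$ is normalized. So [D] gives $S\in J_\two$.

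On the other hand, $S\notin J_L$ whenever there is a homomorphism $\iota:C\to L$ with $L$ nontrivial. Indeed, $\iota h$ is normalized on all members of $S_{\mathrm{id}}$ and vanishes on singletons.

Take first the measure algebra. Since $H\cong L^2(\{0,1\}^\N)\otimes H$, multiplication operators give a homomorphism $C\to P(H)$. Hence $S\in J_\two\setminus J_{P(H)}$.

Take next the regular open algebra. Then $S\notin J_C$, so $S\notin\Jc$. We show that $S$ satisfies [B$_{P(H)}$]. Fix $t=f^{-1}$ and an additive map $k:\T\to P(H)$ that is not a homomorphism. Choose a unit vector $\xi$ annihilated by every $k(\{n\})$. Then $\mu(Y)=\langle\xi,k(Y)\xi\rangle$ is a finitely additive probability vanishing on singletons. It suffices to find $(Z_n)\in S_t$ with $\sum\mu(Z_n)<1$, because $k$ is not normalized on such a partition.

Suppose that $\delta=\inf_{Y\in U}\mu(Y)>0$ for some ultrafilter $U$. Then $U$ is free, and [D] gives $(Z_n)\in S_t$ with no block in $U$. Each finite union of blocks has its complement in $U$. Therefore $\sum\mu(Z_n)\leq1-\delta$.

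Otherwise every ultrafilter contains sets of arbitrarily small measure. Let $(b_j)_{j\in\N}$ enumerate the nonempty clopen sets, which are dense in $C$. Extend the proper filter $\{Y:b_j\leq ht(Y)\}$ to an ultrafilter $U_j$. Choose $Y_j\in U_j$ with $j\in Y_j$ and $\mu(Y_j)\leq2^{-j-2}$. We have $ht(Y_j)\wedge b_j\neq0$, since otherwise $Y_j^*\in U_j$. By density, $\bigvee_jht(Y_j)=1$. The sets $Z_j=Y_j\setminus\bigcup_{i<j}Y_i$ therefore form a member of $S_t$, and $\sum\mu(Z_j)\leq\frac12$. Hence $S\in J_{P(H)}\setminus\Jc$. \hfill$\square$

\section{Physical Interpretation}

A subobject $m:K\to L$ singles out a part of the event structure, and $\chi_m(e)$ is the portion of that part which is visible in the measurement $e$. By Proposition 5, one may specify these portions separately for all tests. If the specifications respect the coarse-graining of outcomes, they come from exactly one subobject.

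As an illustration, take two density operators $\rho,\rho'$ and put
\[
K=\{p\in P(H):\mathrm{Tr}(\rho p)=\mathrm{Tr}(\rho'p)\}.
\]
This set contains $1$ and is closed under complements and countable orthogonal joins. So it is a subobject, consisting of the events that do not distinguish the two preparations. For two qubits, let the preparations be $(|00\rangle+|11\rangle)/\sqrt2$ and $(|01\rangle+|10\rangle)/\sqrt2$. Let $e$ be the measurement in the computational basis. The two distributions are $(\frac12,0,0,\frac12)$ and $(0,\frac12,\frac12,0)$. The truth value $\chi_m(e)$ consists of $0$, $1$ and the four events that specify the outcome on one qubit. Thus a truth value at a Boolean frame can itself be a non-Boolean algebra, here with six elements.

These values evaluate the membership of events in $K$. They do not say whether an event occurs, and they treat an event and its complement alike. For this reason they do not conflict with the Kochen--Specker theorem.

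The covers of Proposition 7 also suffice for probabilities. Suppose that compatible countably additive probabilities are given on the frames of such a cover of $K$. As in Proposition 6, condition [A] makes them the restrictions of a unique finitely additive state $\nu$. For a test $t$, put $\mu=\nu t$. The sets $Y$ with $\mu(Y)=\sum_{n\in Y}\mu(\{n\})$ form an ideal containing the finite sets. If it were proper, [C] would give a set $A$ outside it with
\[
1=\sum_n\mu(Z_n)\leq\sum_{n\in A}\mu(\{n\})+\mu(A^*)<1 .
\]
So $\nu$ is countably additive. For example, a state on $P(\ell^2)$ can be assembled from three-outcome measurements and tests whose outcomes all have infinite rank.

\section{Conclusions}

The program of ZK can be carried out without additional hypotheses, after two changes. The truth-values object must be the presheaf $\Upsilon$, which lives in the topos $\mathcal T$ and cannot be replaced by a quantum event algebra. The epimorphic families must be replaced by covers satisfying [A] and [C]. Subobject classification is then a special case of descent, and $\mathcal Q$ is the smallest topos of sheaves on $\B$ containing all quantum event algebras.

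The two resulting notions of truth value behave differently. The presheaf $\Upsilon$ classifies quantum subobjects for all systems at once, provably in ZFC. The object $\Omega_L$ classifies all subsheaves in the topos generated by one system, and ZFC does not decide whether it depends on that system.

We have not described the finest topology for which $\Upsilon$ and all the $\R L$ are sheaves together. Our results show that it contains the topology of $\mathcal T$ and is strictly coarser than $\Jc$. We also make no claim about descent for orthomodular lattices with lattice homomorphisms.

\appendix
\section{APPENDIX}

\subsection{Comparison With Earlier Categorial Approaches}

Isham and Butterfield (1998) and Heunen, Landsman and Spitters (2009) attach to each system a topos of functors on its poset of commutative contexts. Their truth values are those of this topos. Here one base category serves for all systems, and we ask which truth values correspond to quantum subobjects. The functor $\R$, the presheaf $\Upsilon$, the tensor notation and the idea of classifying through Boolean frames are due to Zafiris (2004) and ZK.

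Van den Berg and Heunen (2012) showed that a partial Boolean algebra is the colimit of its Boolean subalgebras. Harding et al.\ (2019) reconstructed orthoalgebras from their posets of Boolean subalgebras. The closest representation theorem is that of Staton and Uijlen (2018), developed by Jen\v{c}a (2018), which embeds effect algebras reflectively in presheaves on finite Boolean algebras. Proposition 1 adapts it to countable joins, and we claim no novelty for it. These results recover a given algebra from its contexts. Propositions 3 and 5 construct an algebra over $L$ from compatible data over the contexts of $L$, and show that the data are recovered by pullback.

Proposition 2 is in the spirit of earlier characterizations of nerves. Lachman (2025) treats effect algebras and orthomodular posets through simplicial lifting properties. Flori and Fritz (2017) characterize piecewise $C^*$-algebras by gluing conditions on compact Hausdorff spaces. They point out that their conditions are not stable under pullback and so do not come from a Grothendieck topology. Proposition 7 determines all the pullback-stable gluing conditions in the setting of $\sigma$-orthoposets. A precedent for describing a canonical topology by combinatorics on $\N$ is the topological topos of Johnstone (1979).

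Whether a finitely additive measure on $\N$ can be pushed forward to an ultrafilter, and how this depends on set theory, has been studied by Borodulin-Nadzieja et al.\ (2024, 2025). The lemma below is a Boolean-valued relative of their constructions of measures without ultrafilter images, and it uses a standard transfinite extension method. We know of no earlier use of such maps, or of near coherence, to compare topoi of quantum systems.

\subsection{The Transfinite Construction}

We use two results of Sikorski (Koppelberg 1989, \S5). Let $\mathcal A$ be a Boolean subalgebra of $\T$, let $C$ be a complete Boolean algebra, and let $h:\mathcal A\to C$ preserve the finite Boolean operations. First, $h$ extends to such a map on any larger subalgebra. Second, given $W\in\T$ and $v\in C$, it extends to the subalgebra generated by $\mathcal A$ and $W$ with $h(W)=v$, provided that for all $a\in\mathcal A$,
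\begin{equation}\label{eq:sik}
a\subseteq W\ \Rightarrow\ h(a)\leq v,\qquad a\cap W=\emptyset\ \Rightarrow\ h(a)\wedge v=0 .
\end{equation}

\paragraph{Lemma :} Assume $\mathfrak r=\mathfrak c$. Let $C$ be the measure algebra or the regular open algebra of $\{0,1\}^\N$. Then there is an additive map $h:\T\to C$ that vanishes on finite sets and satisfies [D].

\paragraph{Proof :} Both algebras are complete. Let $d_j\in C$ be the event that the $j$th coordinate is $1$. A single point is null and nowhere dense, so
\begin{equation}\label{eq:coins}
\bigvee_jd'_j=1\qquad\text{for every choice of }d'_j\in\{d_j,d_j^*\}.
\end{equation}

Enumerate the maps $\N\to\N$ as $(f_\alpha)_{\alpha<\mathfrak c}$. Begin with the map sending finite sets to $0$ and cofinite sets to $1$. At each stage we adjoin countably many sets to the domain, and at limits we take unions. The domain thus has fewer than $\mathfrak c$ elements at every stage.

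At stage $\alpha$, write $f=f_\alpha$. First extend $h$ to the subalgebra obtained by adjoining all fibers of $f$, and put
\[
c_n=h(f^{-1}\{n\}),\qquad r=\Big(\bigvee_nc_n\Big)^* .
\]
Then, for $j=0,1,\dots$ in turn, proceed as follows. Let $\mathcal A$ be the current domain. Using $\mathfrak r=\mathfrak c$, choose $Y_j$ that splits every infinite set of the form $f[a]$ with $a\in\mathcal A$. Extend $h$ by setting
\[
h(f^{-1}Y_j)=v_j:=\bigvee_{n\in Y_j}c_n\ \vee\ (r\wedge d_j).
\]
We check (\ref{eq:sik}). If $a\subseteq f^{-1}Y_j$, then $f[a]\subseteq Y_j$, so $f[a]$ is finite. Hence $h(a)\leq\bigvee_{n\in f[a]}c_n\leq v_j$. If $a\cap f^{-1}Y_j=\emptyset$, then $f[a]$ is finite and disjoint from $Y_j$. In that case $\bigvee_{n\in f[a]}c_n$ is disjoint from $v_j$, and so is $h(a)$.

Every subset of $\N$ is a fiber of some $f_\alpha$, so the construction defines $h$ on all of $\T$. To verify [D], fix $f=f_\alpha$ and a free ultrafilter $U$, and use the notation of stage $\alpha$. Let $W_j$ be whichever of $Y_j,Y_j^*$ is not in $U$. Then $h(f^{-1}W_j)\geq r\wedge d'_j$ for the corresponding $d'_j\in\{d_j,d_j^*\}$. By (\ref{eq:coins}),
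\[
\bigvee_nh(f^{-1}\{n\})\ \vee\ \bigvee_jh(f^{-1}W_j)\ \geq\ r^*\vee r=1 .
\]
The sets $\{n\}$ and $W_j$ cover $\N$, and none of them lies in $U$. List them in one sequence and remove from each the union of its predecessors. Finite additivity shows that the displayed join is unchanged. The resulting partition satisfies [D]. \hfill$\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Artin, M., Grothendieck, A., Verdier, J.-L. (1972). \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 1. Lecture Notes in Mathematics 269, Springer.

van den Berg, B., Heunen, C. (2012). Noncommutativity as a colimit. \emph{Appl. Categ. Structures} 20, 393--414.

Blass, A. (1986). Near coherence of filters I: cofinal equivalence of models of arithmetic. \emph{Notre Dame J. Formal Logic} 27, 579--591.

Blass, A. (2010). Combinatorial cardinal characteristics of the continuum. In \emph{Handbook of Set Theory}, Springer, 395--489.

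Blass, A., Shelah, S. (1989). Near coherence of filters III: a simplified consistency proof. \emph{Notre Dame J. Formal Logic} 30, 530--538.

Borodulin-Nadzieja, P., Cancino-Manr\'iquez, J., Morawski, A. (2024). P-measures in models without P-points. arXiv:2401.14042.

Borodulin-Nadzieja, P., Mart\'inez-Celis, A., Morawski, A., \'Swierczy\'nska, J. (2025). On the Rudin--Blass ordering of measures. arXiv:2504.14678.

Flori, C., Fritz, T. (2017). (Almost) $C^*$-algebras as sheaves with self-action. \emph{J. Noncommut. Geom.} 11, 1069--1113. arXiv:1512.01669.

Harding, J., Heunen, C., Lindenhovius, B., Navara, M. (2019). Boolean subalgebras of orthoalgebras. \emph{Order} 36, 563--609.

Heunen, C., Landsman, N. P., Spitters, B. (2009). A topos for algebraic quantum theory. \emph{Comm. Math. Phys.} 291, 63--110.

Isham, C. J., Butterfield, J. (1998). A topos perspective on the Kochen--Specker theorem I. \emph{Int. J. Theor. Phys.} 37, 2669--2733.

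Jen\v{c}a, G. (2018). Effect algebras as presheaves on finite Boolean algebras. \emph{Order} 35, 525--540. arXiv:1705.06498.

Johnstone, P. T. (1979). On a topological topos. \emph{Proc. London Math. Soc.} 38, 237--271.

Johnstone, P. T. (2002). \emph{Sketches of an Elephant}. Oxford University Press.

Kochen, S., Specker, E. (1967). The problem of hidden variables in quantum mechanics. \emph{J. Math. Mech.} 17, 59--87.

Koppelberg, S. (1989). \emph{Handbook of Boolean Algebras}, Vol.~1. North-Holland.

Lachman, D. (2025). Simplicial perspectives on (pseudo) effect algebras. arXiv:2510.02748.

Mac Lane, S., Moerdijk, I. (1992). \emph{Sheaves in Geometry and Logic}. Springer.

Soboci\'nski, P., Heindel, T. (2011). Being van Kampen is a universal property. \emph{Log. Methods Comput. Sci.} 7(1).

Staton, S., Uijlen, S. (2018). Effect algebras, presheaves, non-locality and contextuality. \emph{Inform. and Comput.} 261, 336--354.

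Zafiris, E. (2004). Categorical foundations of quantum logics and their truth values structures. arXiv:quant-ph/0402174.

Zafiris, E., Karakostas, V. (2013). A categorial semantic representation of quantum event structures. \emph{Found. Phys.} 43, 1090--1123. arXiv:1504.01338.

\endgroup
\end{document}
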